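\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\one}{\mathbf 1}

\title{Cameron-Liebler sets of maximal flags in finite projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Beule, Mattheus and Metsch described the eigenspace of the smallest eigenvalue of the opposition graph on maximal flags of a projective space of odd dimension. It lies in the reflection module of the Iwahori-Hecke algebra. We determine the $0/1$-vectors in the sum of this entire module and the constants, for $\Fq^n$ with $n\ge5$ and every $q$. Apart from one explicit family, each arises from a single Cameron-Liebler set of subspaces by two explicit switchings. For $q\le 5$, and for every $q$ once $n$ is large, this yields a complete list, which is a $q$-analogue of a theorem of Ellis, Friedgut and Pilpel on the symmetric group. We also show that the $0/1$-vectors in the sum of the eigenspace and the constants depend only on the middle subspace of the flag.
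\end{abstract}

\section{Introduction}

In \cite{DBMM22}, De Beule, Mattheus and Metsch bounded the size of Erd\H{o}s-Ko-Rado (EKR) sets of flags in spherical buildings by means of the ratio bound. The characteristic vector of a set meeting this bound is a constant plus an eigenvector for the smallest eigenvalue of the opposition graph, and in \cite{DBMM24} they found spanning sets for these eigenspaces. Heering, Lansdown and Metsch \cite{HLM24} used these to classify the largest EKR-sets of maximal flags of $\Fq^{2m}$ for large $q$. Polar spaces are treated in \cite{DHMM25}.

Behind this approach lies a question that does not mention EKR-sets: which $0/1$-vectors does the relevant module contain? For subspaces this is the problem of Cameron and Liebler \cite{CL82}. It has exotic solutions in $\Fq^4$ \cite{BD99}, but only trivial ones in higher dimension when $q\le5$ \cite{FI19}, and for every $q$ when the dimension is large \cite{Ihr24,Fil26}. For the thin building, that is, the symmetric group, Ellis, Friedgut and Pilpel \cite{EFP11} showed that such a vector depends on the image or the preimage of one element. For maximal flags of $\Fq^n$ the module contains $n-1$ copies of the irreducible representation that occurs for subspaces. A vector can therefore involve all members of a flag at once, and its parts need not be $0/1$-valued. We are not aware of earlier work on this case beyond the EKR-sets of \cite{HLM24}.

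\medskip
\noindent\textbf{Results.} Let $V=\Fq^n$, and let $\cC$ be the set of maximal flags $(U_1,\dots,U_{n-1})$, where $\dim U_i=i$. Put $U_0=0$ and $U_n=V$. The \emph{type} of a flag with respect to a point $P$ is the least $i$ with $P\subseteq U_i$. Its type with respect to a hyperplane $H$ is the least $i$ with $U_i\not\subseteq H$. For $J\subseteq\{1,\dots,n\}$, let $\cC^P_J$ and $\cC^H_J$ be the sets of flags whose type lies in $J$.

We call $F\subseteq\cC$ a \emph{Cameron-Liebler set} if $\one_F$ is a real linear combination of the characteristic vectors of the sets $\cC^P_{\{i\}}$, where $P$ and $i$ vary. These are the columns of the type matrices of \cite{DBMM24}. They span the sum of the constants and the reflection module $M_{[n-1,1]}$. Likewise, a set of $k$-spaces is a Cameron-Liebler set if its characteristic vector is a linear combination of those of the point-pencils. A set $\cA$ of points and a set $\cB$ of hyperplanes, possibly empty, are \emph{incidence-free} if no point of $\cA$ lies in a member of $\cB$.

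\begin{theorem}\label{thm:main}
Let $n\ge5$ and let $q$ be any prime power. A set $F\subseteq\cC$ is a Cameron-Liebler set if and only if one of the following holds.
\begin{enumerate}
\item[(I)] $F$ or its complement is $\cC^P_{\{s\}}\cup\cC^H_{\{s\}}$, where $P\subseteq H$ and $2\le s\le n-1$.
\item[(II)] $F$ is a symmetric difference $F_0\triangle F_-\triangle F_+$, where, for some $k$ with $2\le k\le n-2$ and some incidence-free pair $(\cA,\cB)$:
\begin{itemize}
\item $F_0=\{U_k\in C\}$ for a Cameron-Liebler set $C$ of $k$-spaces which contains all or none of the $k$-spaces meeting $\cA$, and all or none of the $k$-spaces lying in a member of $\cB$;
\item $F_-=\{U_1\in\cA\}$, or $\cA=\{P\}$ and $F_-=\cC^P_J$ with $J\subseteq\{1,\dots,k\}$;
\item $F_+=\{U_{n-1}\in\cB\}$, or $\cB=\{H\}$ and $F_+=\cC^H_K$ with $K\subseteq\{k+1,\dots,n\}$.
\end{itemize}
\end{enumerate}
\end{theorem}

In particular, non-trivial Cameron-Liebler sets of subspaces of different dimensions between $2$ and $n-2$ can never be combined. The bound $n\ge5$ is best possible, see Example \ref{exa:four}. Together with \cite{FI19,Ihr24}, the theorem gives an explicit list.

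\begin{cor}\label{cor:list}
For every $q$ there is a number $n_1(q)$, equal to $5$ when $q\le5$, such that for $n\ge n_1(q)$ the Cameron-Liebler sets of maximal flags are the following sets and their complements:
\begin{enumerate}
\item[(a)] $\{U_1\in\cA\}\cup\{U_{n-1}\in\cB\}$, where $(\cA,\cB)$ is incidence-free;
\item[(b)] $\cC^P_J\cup\{U_{n-1}\in\cB\}$, where $J\subseteq\{1,\dots,n-2\}$ and no member of $\cB$ contains $P$, and the duals of these sets;
\item[(c)] $\cC^P_J\cup\cC^H_K$, where $P\not\subseteq H$ and every element of $J$ is smaller than every element of $K$;
\item[(d)] $\cC^P_{\{s\}}\cup\cC^H_{\{s\}}$, where $P\subseteq H$.
\end{enumerate}
\end{cor}

For the eigenspace of \cite{DBMM24} the answer is simpler, and the case $n=4$ is included.

\begin{theorem}\label{thm:eigen}
Let $n=2m\ge4$, let $q$ be any prime power, and let $E$ be the eigenspace of the smallest eigenvalue of the opposition graph on $\cC$. Then $\one_F\in\langle\one_\cC\rangle+E$ if and only if $F=\{U_m\in C\}$ for a Cameron-Liebler set $C$ of $m$-spaces.
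\end{theorem}

We do not classify the Cameron-Liebler sets of subspaces themselves. For $q\ge7$ and $n<n_1(q)$, Theorem \ref{thm:main} is thus a reduction to that problem, and any progress on it carries over to flags. We also do not treat polar spaces.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:prev} recalls what we need and splits a characteristic vector into one component for each dimension. Section \ref{sec:three} determines the components with more than two values. In Section \ref{sec:dec} we find how components can interact and prove Theorem \ref{thm:main} and Corollary \ref{cor:list}. Section \ref{sec:eigen} contains the proof of Theorem \ref{thm:eigen}.

\section{Previous results}\label{sec:prev}

All dimensions are vector dimensions, $n\ge4$, and $\theta_k=(q^k-1)/(q-1)$. Two distinct $k$-spaces are \emph{adjacent} if they meet in a $(k-1)$-space. The resulting graph is connected. A \emph{pencil} consists of the $k$-spaces between a $(k-1)$-space and a $(k+1)$-space.

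As in \cite{FI19}, let $P^+(U)$ be $1$ if $P\subseteq U$ and $0$ otherwise, and let $H^+(U)$ be $1$ if $U\subseteq H$ and $0$ otherwise. For a real function $w$ on points, put $w(S)=\sum_{P\subseteq S}w(P)$. A function $g$ on $k$-spaces has \emph{degree one} if $g(U)=w(U)$ for some $w$, called its \emph{weight}. Constant functions have degree one. The following facts are standard.

\begin{lemma}\label{lem:basic}
Let $g$ be a degree one function on $k$-spaces, $1\le k\le n-1$.
\begin{enumerate}
\item[(a)] The weight $w$ is unique. If $\dim S>k$ and $g$ is constant on the $k$-spaces of $S$, then $w$ is constant on $S$.
\item[(b)] We have $g=\sum_H\omega(H)H^+$ for a unique function $\omega$ on hyperplanes, the \emph{dual weight}. If $\dim T<k$ and $g$ is constant on the $k$-spaces through $T$, then $\omega$ is constant on the hyperplanes through $T$.
\item[(c)] If $T\subseteq S$ and $\dim T<k<\dim S$, then $g$ induces a degree one function on $S/T$.
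\item[(d)] If $k\le n-2$ and $g$ vanishes on all $k$-spaces not through $P$, then $g$ is a multiple of $P^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Gram matrix of the functions $P^+$ is $\alpha I+\beta J$ with $\alpha>0$ and $\beta\ge0$. This gives (a). A $k$-space $U$ has $\theta_{k-1}+q^{k-1}H^+(U)$ points in $H$, so
\begin{equation}\label{eq:hyp}
H^+\text{ has weight }q^{1-k}\one_H+\text{constant}.
\end{equation}
The $\theta_n$ functions $H^+$ are independent by the dual of (a), so they form a basis, and (b) follows by duality. For (c), give the point $R/T$ the weight $w(R)-w(T)$ and add the constant $w(T)$ to the resulting function. In (d), part (a) shows that $w$ vanishes on every hyperplane not through $P$.
\end{proof}

Duality thus preserves degree one, and it interchanges weights and dual weights. For $\dim T=k-1$ and $T\subset S$ with $\dim S=s$, counting gives
\begin{equation}\label{eq:star}
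\sum_{T\subset U\subseteq S}g(U)=w(S)+(\theta_{s-k+1}-1)\,w(T).
\end{equation}

A Cameron-Liebler set of $k$-spaces is \emph{trivial} if it or its complement has characteristic function $0$, $P^+$, $H^+$, or $P^++H^+$ with $P\not\subseteq H$.

\begin{theorem}[\cite{FI19,Ihr24}]\label{thm:known}
For every $q$ there is a number $n_1(q)\ge 5$, equal to $5$ when $q\le5$, such that all Cameron-Liebler sets of $k$-spaces of $\Fq^n$ are trivial whenever $n\ge n_1(q)$ and $2\le k\le n-2$.
\end{theorem}

The case $q\le5$ is in \cite{FI19} and builds on work of Drudge, Gavrilyuk, Mogilnykh and Matkin. In general, \cite{Ihr24} settles $k=2$, and the other values of $k$ follow by duality and \cite[Theorem 4.15]{FI19}.

\begin{theorem}[{\cite[Theorem 1.1]{DBMM24}}]\label{thm:span}
For $n=2m$, the space $E$ is spanned by the functions
\[\chi^P_j=(q^j+1)P^+(U_m)-q^jP^+(U_{m-j})-P^+(U_{m+j}),\]
where $P$ is a point and $1\le j\le m$.
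\end{theorem}

Now let $F$ be a Cameron-Liebler set of maximal flags and $f=\one_F$. The characteristic vector of $\cC^P_{\{i\}}$ is $P^+(U_i)-P^+(U_{i-1})$, so
\[f=f_1(U_1)+\dots+f_{n-1}(U_{n-1})\]
with degree one functions $f_i$. We call them the \emph{components} of $f$ and denote their weights and dual weights by $w_i$ and $\omega_i$. Changing only $U_i$ shows that $f$ determines $f_i(U)-f_i(U')$ for adjacent $U,U'$, and that this difference is $0$ or $\pm1$. Hence the components are unique up to additive constants, and we may choose them to be \emph{Lipschitz}: integer-valued, with values at adjacent subspaces differing by at most $1$. We write $I$ for the set of indices $i$ for which $f_i$ is not constant.

\section{Components with three values}\label{sec:three}

Any two points are adjacent, and so are any two hyperplanes, so $f_1$ and $f_{n-1}$ take at most two values. For the other components there is just one further possibility.

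\begin{theorem}\label{thm:three}
Let $n\ge5$ and $2\le k\le n-2$. A Lipschitz function $g$ of degree one on $k$-spaces with more than two values equals $c\pm(P^+-H^+)$ for an integer $c$, a hyperplane $H$ and a point $P\subseteq H$.
\end{theorem}

\subsection{Lines}

Let $k=2$. Any two lines are at distance at most $2$, so we may assume that the values of $g$ are $-1,0,1$. We speak of negative, zero and positive lines. A positive line never meets a negative line. Let $w$ be the weight of $g$ and put $\mu=q(q+1)w$.

\medskip
\noindent\textbf{Step 1: signs of points.} A positive line $\ell_+$ and a negative line $\ell_-$ span a $4$-space $\Sigma$, and all their transversals are zero lines. The transversals cover the points of $\ell_+\cup\ell_-$ exactly $q+1$ times and the other points of $\Sigma$ once. Hence
\[0=w(\Sigma)+q\bigl(g(\ell_+)+g(\ell_-)\bigr)=w(\Sigma).\]
By \eqref{eq:star}, for $P\subseteq\Sigma$ the number $\mu(P)$ is the sum of $g$ over the lines of $\Sigma$ through $P$. So $\mu$ takes positive integer values on $\ell_+$ and negative integer values on $\ell_-$.

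Applying \eqref{eq:star} in a plane shows that $q(w(P)-w(P'))$ is an integer for any two points of $V$. Thus all values of $\mu$ are integers congruent modulo $q+1$ to one number $j\in\{0,\dots,q\}$. Since $\mu(\ell_+)=q(q+1)<(q+1)^2$, we have $j\ne0$, and $\mu$ vanishes nowhere. Call a point positive or negative according to the sign of $\mu$. A line is positive if and only if all its points are, and the same holds for negative lines.

Put $j'=q+1-j$. Define the \emph{excess} $\varepsilon(P)\ge0$ of a point by
\[\mu(P)=j+(q+1)\varepsilon(P)\qquad\text{or}\qquad\mu(P)=-j'-(q+1)\varepsilon(P),\]
according to its sign. A point is \emph{light} if its excess is $0$ and \emph{heavy} otherwise. The total excess is $j'-1$ on a positive line and $j-1$ on a negative line. In particular, every non-zero line has a light point. Replacing $g$ by $-g$ interchanges the signs and also $j$ and $j'$, so each statement below has a counterpart with reversed signs.

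\medskip
\noindent\textbf{Step 2: planes.} Let $\pi$ be a plane containing a positive line and a negative point $N$. It contains no negative line, so its lines through $N$ are zero lines. By \eqref{eq:star}, $w(\pi)=-qw(N)$. Therefore:
\begin{enumerate}
\item[(i)] all negative points of $\pi$ have the same weight;
\item[(ii)] $\pi$ contains $(q+1)w(\pi)=j'+(q+1)\varepsilon(N)$ positive lines, and a positive point $P$ of $\pi$ lies on $w(\pi)+qw(P)=1+\varepsilon(P)+\varepsilon(N)$ of them.
\end{enumerate}
Every point lies on a line of its own sign. Indeed, in a plane containing the point and a line of that sign, either all points have that sign or (ii) applies. Next:
\begin{enumerate}
\item[(iii)] a light point and a heavy point of the same sign span a line of that sign.
\end{enumerate}
Otherwise, taking the two points to be positive, their line contains a negative point. A negative line through this point spans with it a plane that violates the counterpart of (i).

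\medskip
\noindent\textbf{Step 3: heavy points.} Suppose that $j'\ge2$, and let $\pi$ be a plane containing a positive line and a light negative point. By (ii), $\pi$ has $j'$ positive lines. Each of them contains a light point, and that point lies on no other positive line of $\pi$. By (iii), each positive line of $\pi$ therefore contains all heavy positive points of $\pi$. As $j'\ge2$, there is at most one such point. As a positive line has total excess $j'-1>0$, there is exactly one. Since light negative points exist, every positive line lies in such a plane $\pi$. So if $j'\ge2$, then:
\begin{enumerate}
\item[(iv)] every positive line has exactly one heavy point, and its excess is $j'-1$;
\item[(v)] a line $\lambda$ joining two heavy positive points has no light point.
\end{enumerate}
To see (v), note that $\lambda$ is not positive by (iv), so it has no light positive point by (iii). The plane spanned by $\lambda$ and a light positive point contains a positive line and two heavy positive points. Hence it has no light negative point.

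\medskip
\noindent\textbf{Step 4: conclusion.} Suppose first that $j,j'\ge2$. The line joining two heavy points then has no light point, by (v) if their signs agree and by (iii) if they differ. So the heavy points form a subspace $K$. Every non-zero line has both a heavy and a light point, so $g$ vanishes on the lines inside $K$ and on the lines disjoint from $K$. Since $n\ge5$, some plane is contained in $K$ or disjoint from it. On this plane $w=0$ by Lemma \ref{lem:basic}(a), contrary to Step 1.

We may therefore assume that $j=1$ and $j'=q$. Negative lines have total excess $0$, so all negative points are light. By (v), two heavy points would span a line of heavy positive points, contrary to (iv). So there is exactly one heavy point $P$, and $\mu(P)=q^2$. Let $H$ consist of $P$ and the negative points. The function $\mu-q(q+1)\one_{\{P\}}$ equals $-q$ on $H$ and $1$ elsewhere, so
\[g(\ell)-P^+(\ell)=\frac{1-|\ell\cap H|}{q}\]
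for every line $\ell$. This is an integer, so every line has $1$ or $q+1$ points in $H$. Since light positive points exist, $H$ is a hyperplane, and $g=P^+-H^+$. \qed

\begin{exa}\label{exa:four}
Let $n=4$ and $2\le j\le q-1$. Choose a set $A$ of $j$ points on a line $\lambda$ and a set $B$ of $j$ planes through $\lambda$, and put $g=\sum_{P\in A}P^+-\sum_{H\in B}H^+$. This function vanishes on $\lambda$ and on the lines skew to it. On a line meeting $\lambda$ in $X$ and spanning the plane $\pi$ with it, the value is $\one_A(X)-\one_B(\pi)$. So $g$ is Lipschitz with three values, and it is not of the form in Theorem \ref{thm:three}. Subtracting from $g(U_2)$ the minimum of $g$ on the lines through $U_1$ gives a Cameron-Liebler set of maximal flags that is not listed in Theorem \ref{thm:main}.
\end{exa}

\subsection{Subspaces of any dimension}

The case $k=n-2$ follows by duality. For $3\le k\le n-3$ we use induction on $n$, passing to hyperplanes and quotients in the spirit of \cite{FI19}.

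Choose $U,U'$ with $g(U')=g(U)+2$ at the smallest possible distance $d\ge2$. We claim that $d=2$. Working in $(U+U')/(U\cap U')$, we may suppose for this claim that $U$ and $U'$ are complementary $d$-spaces. Let $1\le a\le d-1$, and let $X=A\oplus B$, where $A$ is an $a$-space of $U$ and $B$ is a $(d-a)$-space of $U'$. By the minimality of $d$, we have $g(X)=g(U)+1$. On the other hand, the average of $g(X)$ over all $A$ and $B$ is
\[\frac{\theta_a}{\theta_d}\,g(U)+\frac{\theta_{d-a}}{\theta_d}\,g(U')+\frac{\theta_a\theta_{d-a}}{\theta_d^2}\,R,\]
where $R$ is the total weight of the points outside $U\cup U'$. The values for $a=1$ and $a=d-1$ differ by $2(\theta_{d-1}-1)/\theta_d$, so $d=2$.

Hence $U+U'$ lies in a hyperplane $V'$. By induction, after changing the sign and adding a constant, $g=P^+-H_0^+$ on the $k$-spaces of $V'$. Here $H_0$ is a hyperplane of $V'$ and $P\subseteq H_0$.

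Let $Q\ne P$ be a point of $H_0$. On the $k$-spaces of $V'$ through $Q$, the function $g$ takes the values $1$ and $-1$. By induction in $V/Q$, on all $k$-spaces through $Q$ we have $g=\pm(\lambda^+-H_Q^+)$. Here $\lambda$ is a line through $Q$, $\lambda^+$ indicates containment of $\lambda$, and $H_Q$ is a hyperplane through $\lambda$. As both $1$ and $-1$ occur within $V'$, we have $\lambda\subseteq V'$ and $H_Q\ne V'$. By \eqref{eq:hyp}, the weight of a function of this form determines the sign, the point and the hyperplane. Comparing weights in $V'/Q$ shows that the sign is $+$, that $\lambda=P+Q$, and that $H_Q\cap V'=H_0$.

Let $Q'$ be a point of $H_0$ outside $P+Q$, and let $X$ be a point of $H_Q$ outside $V'$. Some $k$-space of $H_Q$ contains $Q,Q',X$ but not $P$. Its value is $-1$, so it lies in $H_{Q'}$. Thus $H_{Q'}=H_0+X=H_Q$, and it follows that all $H_Q$ equal one hyperplane $H$.

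Since $k\ge3$, every $k$-space not through $P$ contains one of the points $Q$, so $g=P^+-H^+$ on it. By Lemma \ref{lem:basic}(d), $g-(P^+-H^+)$ is a multiple of $P^+$. It vanishes on the $k$-spaces of $V'$, so it is zero. This completes the proof of Theorem \ref{thm:three}. \qed

\section{The decomposition of a Cameron-Liebler set}\label{sec:dec}

We return to $f=\one_F$ and its components. We first introduce a relation between two components, then show that it holds for all pairs, and finally read off the structure of $F$.

\subsection{Step 1: separated components}

\begin{defin}
A pair $i<j$ in $I$ is \emph{separated} if there are constants $c,c'$ such that $w_i(P)=c$ or $\omega_j(H)=c'$ whenever $P\subseteq H$. We then put
\[\cA_i=\{P: w_i(P)\ne c\},\qquad \cB_j=\{H:\omega_j(H)\ne c'\}.\]
\end{defin}

These two sets are non-empty and incidence-free. The constant $c$ is the value of $w_i$ on a hyperplane. Any two hyperplanes meet, so $\cA_i$ does not depend on $j$. Dually, $\cB_j$ does not depend on $i$.

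\begin{lemma}\label{lem:sep}
Let $i<j$ be separated.
\begin{enumerate}
\item[(a)] The component $f_i$ is constant on the $i$-spaces missing $\cA_i$, which include those inside a member of $\cB_j$. The component $f_j$ is constant on the $j$-spaces lying in no member of $\cB_j$, which include those meeting $\cA_i$.
\item[(b)] Each of $f_i$ and $f_j$ takes exactly two values.
\item[(c)] If $i\ge2$ and $j\le n-2$, then $f_i=\pm P^++\text{constant}$ for some point $P$, or $f_j=\pm H^++\text{constant}$ for some hyperplane $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. Subtract a constant from $f_i$ so that $w_i=0$ outside $\cA_i$, and fix $H\in\cB_j$.

(b) Let $T$ be an $(i-1)$-space of $H$. The $i$-spaces through $T$ are pairwise adjacent, and one of them lies in $H$. So their values all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. By \eqref{eq:star} these values sum to $w_i(V)$, which does not depend on $T$. Every $i$-space contains such a $T$, so $f_i$ or $-f_i$ is $0/1$-valued. The claim for $f_j$ is dual.

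(c) We must show that $|\cA_i|=1$ or $|\cB_j|=1$. Suppose not, and choose the sign so that $f_i$ is $0/1$-valued. If every point of $\cA_i$ were in an $i$-space with no other point of $\cA_i$, then all points of $\cA_i$ would have weight $1$. An $i$-space through two of them would then have value at least $2$. So there is a point $P\in\cA_i$ such that the image of $\cA_i\setminus\{P\}$ in $V/P$ meets every $(i-1)$-space.

By \cite{BB66}, a set meeting every $t$-space of an $N$-space has at least $\theta_{N-t+1}$ points. Hence $|\cA_i|>\theta_{n-i+1}\ge q^{n-i-1}(q+1)$. Dually, $|\cB_j|>\theta_{j+1}\ge q^{j-1}(q+1)$. Thus
\[|\cA_i||\cB_j|>q^{n-1}(q+1)^2.\]
The point-hyperplane incidence matrix has row and column sums $\theta_{n-1}$, and its other singular values equal $q^{(n-2)/2}$. The usual eigenvalue estimate for an incidence-free pair (see \cite{Hae95}) gives
\[\frac{\theta_{n-1}}{\theta_n}|\cA_i||\cB_j|\le q^{(n-2)/2}\sqrt{|\cA_i||\cB_j|}.\]
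So $|\cA_i||\cB_j|<q^{n-2}(q+1)^2$, a contradiction.
\end{proof}

\subsection{Step 2: all pairs are separated}

The next proof starts from the familiar fact that a sum of two non-constant functions of independent variables takes at least three values.

\begin{lemma}\label{lem:far}
If $i,j\in I$ and $j\ge i+2$, then the pair $i<j$ is separated.
\end{lemma}
\begin{proof}
Let $\ell$ be a line on which $w_i$ is not constant. Consider a pencil of $j$-spaces, lying between $T'$ and $S'$, with $\ell\subseteq T'$. Choose an $(i+1)$-space $S$ with $\ell\subseteq S\subseteq T'$. By Lemma \ref{lem:basic}(a), $f_i$ is not constant on some pencil of $i$-spaces of $S$. We can let $U_i$ and $U_j$ run independently through these two pencils, keeping the rest of a flag fixed. As $f$ takes at most two values, $f_j$ is constant on its pencil. By connectedness, $f_j$ is constant on all $j$-spaces through $\ell$. Hence $\omega_j$ is constant on the hyperplanes through $\ell$.

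This constant $c'$ does not depend on $\ell$. Indeed, two such lines that meet lie in a common hyperplane, and two skew ones have a transversal on which $w_i$ is not constant. A hyperplane $H$ with $\omega_j(H)\ne c'$ therefore contains no such line, so $w_i$ is constant on $H$. Any two hyperplanes meet, so this constant is the same for all such $H$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $i,i+1\in I$, and suppose that $f_i$ takes just two values $\alpha$ and $\gamma$. If $f_{i+1}$ has one and the same value $\beta$ on all $(i+1)$-spaces containing an $i$-space of value $\alpha$, then the pair $i<i+1$ is separated.
\end{lemma}
\begin{proof}
If $f_{i+1}(S)\ne\beta$, then $f_i=\gamma$ on the $i$-spaces of $S$, so $w_i=\gamma/\theta_i$ on $S$. Hence if $w_i(P)\ne\gamma/\theta_i$, then $f_{i+1}=\beta$ on all $(i+1)$-spaces through $P$. By Lemma \ref{lem:basic}(b), $\omega_{i+1}=\beta/\theta_{n-i-1}$ on the hyperplanes through $P$.
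\end{proof}

\begin{prop}\label{prop:all}
Let $n\ge5$. If $F$ is not as in Theorem \ref{thm:main}(I), then all pairs in $I$ are separated.
\end{prop}
\begin{proof}
We use induction on $|I|$. There is nothing to prove for $|I|\le1$.

\smallskip
\noindent Case 1. $I=\{i,i+1\}$ and both components take two values. There cannot be both a flag on which the two are maximal and a flag on which the two are minimal. So Lemma \ref{lem:near} applies.

\smallskip
\noindent Case 2. $I=\{i,i+1\}$ and a component takes more than two values. Family (I) is closed under duality and complements. By Theorem \ref{thm:three} we may thus assume that $i+1\le n-2$, that $f_{i+1}=P^+-H^+$ with $P\subseteq H$, and that $f=f_i+f_{i+1}$.

Let $R$ be an $i$-space not through $P$. If $R\subseteq H$, then $f_{i+1}$ takes the values $-1$ and $0$ on the spaces through $R$, so $f_i(R)=1$. Otherwise it takes the values $0$ and $1$, so $f_i(R)=0$. By Lemma \ref{lem:basic}(d), $f_i=H^++cP^+$ for some $c$. If $P\subseteq R\subseteq H$, then $f_{i+1}$ again takes the values $0$ and $1$ on the spaces through $R$, so $c=-1$. Hence
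\[f=P^+(U_{i+1})-P^+(U_i)+H^+(U_i)-H^+(U_{i+1}).\]
This is family (I) with $s=i+1$, which was excluded.

\smallskip
\noindent Case 3. With $h=\min I$, some $j\in I$ satisfies $j\ge h+2$. By Lemma \ref{lem:far}, $h<j$ is separated for all such $j$, and we fix a hyperplane $H$ in one of the sets $\cB_j$. By Lemma \ref{lem:sep}, we may assume that $f_h=\pm\one_A$, where $A$ is a set of $h$-spaces that all meet $\cA_h$. No member of $A$ lies in $H$.

Let $S$ be an $(h+1)$-space containing a member of $A$. It also contains an $h$-space of $H$, so $f_h$ takes both its values inside $S$. As $S$ meets $\cA_h$, each $f_j$ with $j\ge h+2$ is constant on the $j$-spaces through $S$, with a value independent of $S$. Since $f$ is $0/1$-valued, $f_{h+1}(S)$ is independent of $S$ as well. By Lemma \ref{lem:near}, the pair $h<h+1$ is separated if $h+1\in I$. So $h$ is separated from all other elements of $I$, and by Lemma \ref{lem:sep}(b) all components take at most two values.

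Put $f'=f-f_h$. Its value at a flag is the value of $f$ at a flag with the same $U_{h+1},\dots,U_{n-1}$ and with $U_h\subseteq H$. So $f'$ is $0/1$-valued. It does not belong to family (I), because every member of that family has a component with three values. By induction, all pairs in $I\setminus\{h\}$ are separated.
\end{proof}

\subsection{Step 3: the structure of $F$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $\cC^P_J$, $\cC^H_K$, $\{U_1\in\cA\}$, $\{U_{n-1}\in\cB\}$ and $F_0$ are Cameron-Liebler sets, by Lemma \ref{lem:basic}(b). The union in (I) is disjoint: a flag of type $s$ with respect to $H$ has $U_s\cap H=U_{s-1}$, so it cannot have type $s$ with respect to $P\subseteq H$. In (II), $U_k$ meets $\cA$ for the flags of $F_-$, and it lies in a member of $\cB$ for the flags of $F_+$. So $F_-$ and $F_+$ are disjoint, and each is contained in $F_0$ or disjoint from it. Hence $\one_F=\one_{F_0}\pm\one_{F_-}\pm\one_{F_+}$. This proves sufficiency.

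Conversely, let $F$ be a Cameron-Liebler set that is not as in (I). If $|I|\le1$, then (II) clearly holds, so let $|I|\ge2$. By Proposition \ref{prop:all}, all pairs in $I$ are separated.

Call $i\in I$ \emph{point-like} if $i\le n-2$ and $f_i=\pm P^++\text{constant}$ for some $P$. Suppose that $i$ is point-like and that $h<i$ lies in $I$. Then $f_i$ is constant on the $i$-spaces through any point of $\cA_h$, which forces $\cA_h=\{P\}$. So the point-like indices form an initial segment of $I$, and all belong to the same point $P$. Define $I_-$ and $\cA$ as follows.
\begin{itemize}
\item If point-like indices exist, let $I_-$ be the set of them and let $\cA=\{P\}$.
\item If there are none and $1\in I$, let $I_-=\{1\}$ and $\cA=\cA_1$.
\item Otherwise let $I_-$ and $\cA$ be empty.
\end{itemize}
Define a final segment $I_+$ of $I$ and a set $\cB$ of hyperplanes dually. The sets $I_-$ and $I_+$ are disjoint, and $(\cA,\cB)$ is incidence-free. The remaining indices of $I$ lie between $2$ and $n-2$, so by Lemma \ref{lem:sep}(c) there is at most one. If there is one, call it $k$. Otherwise put $k=\max(I_-\cup\{2\})$. In both cases $I_-\subseteq\{1,\dots,k\}$ and $I_+\subseteq\{k,\dots,n-1\}$.

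Normalise the components indexed by $I_-$ to vanish on the subspaces missing $\cA$, and those indexed by $I_+$ to vanish on the subspaces in no member of $\cB$. Let $f_-$ and $f_+$ be their respective sums. Then $f=f_-+f_0(U_k)+f_+$, where $f_0$ has degree one and is constant if there is no remaining index. We claim that $f_0$ is $0/1$-valued.

Suppose first that $k$ is a remaining index, and fix $U_k$. If $I_-\ne\emptyset$, choose $U_{k-1}$ inside a member of $\cB_k$. If $I_+\ne\emptyset$, choose $U_{k+1}$ through a point of $\cA_k$. On such a flag $f_-=f_+=0$, so $f_0(U_k)\in\{0,1\}$.

If $f_0$ is constant, one flag with $f_-=f_+=0$ suffices. If $I_-$ and $I_+$ are both non-empty, put $i=\max I_-$, take $U_i$ inside a member of $\cB$, and take $U_{i+1}$ through a point of $\cA$. If $I_+$ is empty, then $\cA=\{P\}$ and we take $U_{n-1}$ not through $P$. The last case is dual.

So $f_0=\one_C$ for a Cameron-Liebler set $C$, which has the properties required in (II) by Lemma \ref{lem:sep}(a). If $U_k$ misses $\cA$, then $f_-=0$. On the flags for which $U_k$ meets $\cA$, we have $f_+=0$ and $f_0$ is constant. Hence $f_-=\pm\one_{F_-}$ for some set $F_-$. If $\cA=\{P\}$, then $f_-$ depends only on the type with respect to $P$ and vanishes on types larger than $k$. Otherwise $F_-=\{U_1\in\cA\}$. Dually, $f_+=\pm\one_{F_+}$ with $F_+$ as in (II). Reducing $f=f_-+f_0+f_+$ modulo $2$ gives $F=F_0\triangle F_-\triangle F_+$.
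\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
Each listed set is a disjoint union of two Cameron-Liebler sets, hence is one itself. Conversely, let $F$ be as in (II). By Theorem \ref{thm:known}, after taking complements we may assume that $\one_C$ is $0$, $P^+$, $H^+$ or $P^++H^+$.

If $P^+$ occurs, the condition on $C$ forces $\cA\subseteq\{P\}$ and shows that no member of $\cB$ contains $P$. Since $\{P\subseteq U_k\}=\cC^P_{\{1,\dots,k\}}$, we can move this term into $F_-$, taking $\cA=\{P\}$. Dually, a term $H^+$ can be moved into $F_+$. So we may assume that $C$ is empty. Then $F=F_-\cup F_+$ is one of (a), (b), (c). Family (I) gives (d).
\end{proof}

\section{Application to the smallest eigenvalue}\label{sec:eigen}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Since $\chi^P_m=(q^m+1)P^+(U_m)-1$, every degree one function of $U_m$ lies in $\langle\one_\cC\rangle+E$. Conversely, let $f=\one_F$ lie in this space. By Theorem \ref{thm:span}, $F$ is a Cameron-Liebler set and
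\begin{equation}\label{eq:tie}
w_{m-j}=q^jw_{m+j}+\text{constant}\qquad(1\le j\le m-1).
\end{equation}
It suffices to show that these weights are constant. If they are not for some $j$, then the pair $m-j<m+j$ is separated by Lemma \ref{lem:far}. This lemma and Lemma \ref{lem:sep} hold for all $n\ge4$.

\smallskip
\noindent Case 1. $j\le m-2$. Then Lemma \ref{lem:sep}(c) applies. Up to constants, if $f_{m-j}=\pm P^+$, then $f_{m+j}=\pm q^{-j}P^+$ by \eqref{eq:tie}. If $f_{m+j}=\pm H^+$, then $f_{m-j}=\pm q^{-j}H^+$ by \eqref{eq:hyp} and \eqref{eq:tie}. Both contradict the fact that the values of a component differ by integers.

\smallskip
\noindent Case 2. $j=m-1$. Up to constants, $f_1=\pm\one_{\cA_1}$ and $f_{n-1}(H)=\pm q^{1-m}|\cA_1\cap H|$. By Lemma \ref{lem:sep}, $f_{n-1}$ takes two values, which differ by $1$, and some hyperplane misses $\cA_1$. So every hyperplane meeting $\cA_1$ contains exactly $q^{m-1}$ of its points. Fix $P\in\cA_1$, and count pairs consisting of another point of $\cA_1$ and a hyperplane through both points. This gives
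\[(q^{m-1}-1)\,\theta_{n-1}=(|\cA_1|-1)\,\theta_{n-2}.\]
The numbers $\theta_{n-1}$ and $\theta_{n-2}$ are coprime, so $\theta_{2m-2}$ divides $q^{m-1}-1$. This is impossible, since $0<q^{m-1}-1<\theta_{2m-2}$.
\end{proof}

\begin{remark}
The non-constant $0/1$-vectors in $\langle\one_\cC\rangle+E$ correspond to the equitable partitions of the opposition graph into two parts that afford the smallest eigenvalue. By Theorems \ref{thm:eigen} and \ref{thm:known}, for $2m\ge n_1(q)$ one of the two parts is $\{P\subseteq U_m\}$, $\{U_m\subseteq H\}$, or the union of these two sets with $P\not\subseteq H$. For an EKR-set meeting the ratio bound, the set $C$ in Theorem \ref{thm:eigen} is a largest intersecting family of $m$-spaces. The classification of these families \cite{New04,Tan06} then recovers the theorem of \cite{HLM24}, and no assumption on $q$ is needed.
\end{remark}

\end{document}
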